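\documentclass[12pt]{amsproc}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{problem}[theorem]{\sc Problem}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Conciseness in soluble groups]{On conciseness of words in soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word $w$ is concise in a class of groups if, for every group $G$ of the class, the verbal subgroup $w(G)$ is finite as soon as the set of $w$-values is. P. Hall's conjecture that all words are concise fails in general, but it is known to hold in linear groups and in abelian-by-polycyclic groups. We prove it for nilpotent-by-polycyclic groups, in particular for metanilpotent groups, and for soluble groups of derived length at most three.
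\end{abstract}
\maketitle

\section{Introduction}

For a group-word $w$ and a group $G$, let $G_w$ be the set of values that $w$ takes in $G$, and let $w(G)=\langle G_w\rangle$. The word is concise in a class $\mathcal X$ if no group $G\in\mathcal X$ has $G_w$ finite and $w(G)$ infinite. When no class is mentioned, the class of all groups is meant. P. Hall conjectured that all words are concise, and Ivanov \cite{ivanov} found a counterexample in a central extension of an infinite group of finite exponent.

Positive results are of two kinds. Those of the first kind concern special words in arbitrary groups. For instance, multilinear commutator words are concise \cite{wilson}, and so are various commutators of non-commutator words \cite{as,fp}. Those of the second kind concern arbitrary words in special groups, and these are much scarcer. Merzlyakov \cite{merz} confirmed Hall's conjecture for linear groups. Turner-Smith \cite{ts} confirmed it for groups all of whose quotients are residually finite. By theorems of Jategaonkar \cite{jat} and Roseblade \cite{rose}, the latter result covers abelian-by-polycyclic groups. Recently de las Heras and Zozaya \cite{hz} obtained stronger profinite versions for closely related classes. The conjecture is open for residually finite groups (see \cite{acs,segal}). We are concerned with another natural case.

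\begin{problem}\label{prob} Is every word concise in the class of soluble groups?
\end{problem}

To our knowledge the answer has been unknown even for centre-by-metabelian groups. The classical arguments do not reach them, since a finitely generated centre-by-metabelian group can have any countable abelian group as its centre \cite{hall}, and so it need be neither linear nor residually finite.

\medskip
{\sc Convention.} A group is called nilpotent-by-polycyclic if it has a nilpotent normal subgroup with polycyclic-by-finite quotient. Thus, finite extensions are allowed throughout.
\medskip

Our main result is the following.

\begin{theorem}\label{main} Every word is concise in the class of nilpotent-by-polycyclic groups.
\end{theorem}

Conciseness can be tested on finitely generated subgroups, so the theorem applies to all metanilpotent groups, and in particular to centre-by-metabelian ones. It contains the abelian-by-polycyclic case. It contains the linear case as well: a finitely generated linear group in which a nontrivial word has finitely many values is nilpotent-by-abelian-by-finite, by the theorems of Tits and Mal'cev.

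Periodic factors can be inserted both below and above the nilpotent one.

\begin{theorem}\label{layers} Let $\mathcal X$ be the class of groups $G$ having normal subgroups $T\leq N\leq L$ such that $T$ is periodic, $N/T$ is nilpotent, $L/N$ is locally finite and $G/L$ is polycyclic-by-finite. Every word is concise in the class of groups that belong locally to $\mathcal X$.
\end{theorem}

This enables us to solve Problem \ref{prob} for derived length three, the first length not covered by Turner-Smith's theorem.

\begin{theorem}\label{three} Every word is concise in the class of soluble groups of derived length at most three. More generally, a word lying outside the third derived subgroup of the free group is concise in the class of nilpotent-by-metabelian groups.
\end{theorem}

We record two consequences. The first is quantitative and has content also for finite groups. The second provides words that are concise in all groups.

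\begin{corollary}\label{bounded} For every word $w$ and all positive integers $m,c$ there is a number $\nu$ with the following property. Suppose that $|G_w|\leq m$ and that either $G'''=1$ or $\gamma_c(\gamma_c(G))=1$. Then $|w(G)|\leq\nu$.
\end{corollary}

\begin{corollary}\label{words} Suppose that the law $w\equiv1$ defines a variety of metanilpotent groups, or a variety of soluble groups of derived length at most three. Then $w$ is concise.
\end{corollary}

We do not settle Problem \ref{prob} for larger derived lengths. The proof of Theorem \ref{main} uses in an essential way that the group algebra of the top factor is Noetherian.

Our starting point is an idea of Azevedo and Shumyatsky \cite{as}. They make $w(G)$ torsion-free abelian, and then put the powers $a^n$ of an element of an abelian normal subgroup into one entry of $w$. The resulting value is linear in $n$ and ranges over a finite set, so it is constant. In \cite{as} a suitable entry is supplied by the shape of the word. For an arbitrary word we perturb the generators of the group instead, multiplying them by $n$th powers of elements of a nilpotent normal subgroup $N$. The dependence on $n$ is now polynomial, and the vanishing of the leading coefficient gives multilinear relations in the last term of the lower central series of $N$. An Artin--Rees argument turns these relations into a new group with the same verbal subgroup, in which the class of $N$ has dropped and the polycyclic factor has grown.

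Polynomial dependence of word values in nilpotent groups was used for conciseness in \cite[Lemma 10]{dms}. Letting endomorphisms of a free group act on lower central factors is a familiar device in the study of laws (see for example \cite{kras}). Lemma \ref{essential} is a variant of a theorem of Donkin \cite{donkin}, and the reduction used for Theorem \ref{three} is in the spirit of Groves \cite{groves}.

Section 2 contains general lemmas. Theorem \ref{main} is proved in Section 3 and Theorem \ref{layers} in Section 4. Section 5 is devoted to Theorem \ref{three} and the corollaries.

\section{Preliminaries}

Throughout, $w=w(x_1,\dots,x_s)$ is a fixed word. We begin with the usual reduction (cf.\ \cite[Lemmas 2.2 and 2.3]{as}).

\begin{lemma}\label{reduce} Suppose that $G_w$ is finite, and let $T$ be the largest periodic normal subgroup of $G$. Then $w(G/T)$ is torsion-free abelian. If it is trivial, then $w(G)$ is finite.
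\end{lemma}
\begin{proof} The subgroup $w(G)$ is generated by a finite normal set, so it is centre-by-finite, and $w(G)'$ is finite by Schur's theorem. Hence the elements of finite order in $w(G)$ form a finite normal subgroup of $G$ containing $w(G)'$. This subgroup is $w(G)\cap T$, and both claims follow.
\end{proof}

Call a group \emph{reduced} if it is finitely generated and has no nontrivial periodic normal subgroup. If $G_w$ is finite, then $G_w=H_w$ for some finitely generated subgroup $H$. Therefore, to prove conciseness in a class closed under subgroups and quotients, it is enough to consider reduced groups. Nilpotent normal subgroups of a reduced group are torsion-free.

The next lemma is the form in which we use the idea from \cite{as}.

\begin{lemma}\label{marginal} Let $N$ be a torsion-free nilpotent normal subgroup of a group $H$. Let $G$ be a subgroup of $H$ such that $G_w$ is finite and each element of $N$ has a positive power in $G$. If $F$ is a free group and two homomorphisms $\pi:F\to G$ and $\pi':F\to H$ agree modulo $N$, then they agree on $w(F)$.
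\end{lemma}
\begin{proof} It suffices to show that $w(y_1g_1,\dots,y_sg_s)=w(g_1,\dots,g_s)$ for all $g_i\in G$ and $y_i\in N$. For every integer $n$ we have
$$w(y_1^ng_1,\dots,y_s^ng_s)\,w(g_1,\dots,g_s)^{-1}=u_1^n\cdots u_r^n,$$
where the $u_j$ are conjugates of the $y_i^{\pm1}$ that do not depend on $n$. The Mal'cev coordinates of the right-hand side, taken in the torsion-free nilpotent group $\langle u_1,\dots,u_r\rangle$, are polynomials in $n$. Choose $m\geq1$ such that all $y_i^m$ lie in $G$. On multiples of $m$ these polynomials take finitely many values, so they are constant. Now compare $n=1$ with $n=0$.
\end{proof}

The following observation allows us to exchange a group for a simpler one.

\begin{lemma}\label{replace} Let $\pi:F\to G$ be an epimorphism, and suppose that $G_w$ is finite. Let $J$ be a normal subgroup of $F$ with $w(F)\cap J\leq\ker\pi$. Then $F/J$ has a quotient $G^*$ such that $G^*_w$ is finite and $w(G^*)\cong w(G)$.
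\end{lemma}
\begin{proof} Put $K=w(F)\cap\ker\pi$ and $G^*=F/JK$. Since $w(F)\cap JK=K$, both $w(G^*)$ and $w(G)$ are identified with $w(F)/K$. Both sets of values are identified with the image of $F_w$.
\end{proof}

We recall some standard facts on Fox derivatives. Let $F$ be free on $x_1,\dots,x_k$, let $R$ be a normal subgroup, and let $f\mapsto\bar f$ denote the natural map onto $Q=F/R$. Consider the free left $\Z Q$-module with basis $e_1,\dots,e_k$. There is a unique map $d$ from $F$ to this module with
$$d(x_j)=e_j,\qquad d(fg)=d(f)+\bar f\,d(g).$$
The coordinates of $d(f)$ are the Fox derivatives $\partial f/\partial x_j$, read in $\Z Q$. Let $\partial$ be the module homomorphism to $\Z Q$ with $\partial e_j=\bar x_j-1$. By the theorem of Magnus \cite{magnus}, $d(f)=d(g)$ if and only if $fR'=gR'$, and $d$ induces an isomorphism of $R/R'$ onto $\ker\partial$. Moreover, $d(frf^{-1})=\bar f\,d(r)$ for $r\in R$.

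Let $M$ be an abelian normal subgroup of a group $G$, regarded as a left module under conjugation. For $m_j\in M$ and $g=(g_1,\dots,g_k)\in G^k$ we have
\begin{equation}\label{fox}
f(m_1g_1,\dots,m_kg_k)=m\,f(g),\quad\text{where}\quad m=\sum_j\frac{\partial f}{\partial x_j}(g)\,m_j .
\end{equation}

Finally, we need Roseblade's form of the Artin--Rees lemma \cite{rose}. We recall the short argument.

\begin{lemma}\label{ar} Let $B$ be an abelian normal subgroup of a polycyclic-by-finite group $\Pi$, and let $\fp$ be a $\Pi$-invariant ideal of $\Q B$. Let $V$ be a finitely generated right $\Q\Pi$-module with a submodule $Z$. For each $n$ there is $m$ such that $V\fp^m\cap Z\leq Z\fp^n$.
\end{lemma}
\begin{proof} The ring $\bigoplus_m\fp^m(\Q\Pi)t^m$ is generated by the commutative Noetherian ring $\bigoplus_m\fp^mt^m$ and the group $\Pi$, which normalizes it. By a theorem of Hall such a ring is right Noetherian (see \cite[Section 10.2]{passman}). Hence the submodule $\bigoplus_m(V\fp^m\cap Z)t^m$ of the finitely generated module $\bigoplus_mV\fp^mt^m$ is generated in degrees at most $m_0$, say. Take $m=m_0+n$.
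\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $Q$ is a polycyclic-by-finite group, $\Lambda=\Q Q$, and $I$ is the augmentation ideal of $\Lambda$. By Mal'cev's theorem $Q$ has a nilpotent normal subgroup $Q_1$ such that $Q/Q_1$ is abelian-by-finite. We fix such a subgroup.

Call a two-sided ideal $\fa$ of $\Lambda$ \emph{admissible} if
\begin{itemize}
\item[(a)] it contains some power of the augmentation ideal of $\Q Q_1$, and
\item[(b)] for each $g\in Q$ there is a monic $f\in\Z[t]$ with $f(g)\in\fa$.
\end{itemize}
The ideals $\Lambda$ and $I$ are admissible, and so are products and finite intersections of admissible ideals. A $\Lambda$-module is called admissible if its annihilator is admissible. This class of modules is closed under submodules, quotients and extensions.

\begin{lemma}\label{lattice} If $\fa$ is admissible, then the image of $\Z Q$ in $\Lambda/\fa$ is a finitely generated abelian group.
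\end{lemma}
\begin{proof} The group $Q$ is a product of finitely many cyclic subgroups $\langle g\rangle$. By (b), applied to $g$ and to $g^{-1}$, the image of each $\Z\langle g\rangle$ is finitely generated.
\end{proof}

A submodule is essential if it meets every nonzero submodule nontrivially.

\begin{lemma}\label{essential} Let $P$ be a polycyclic-by-finite group, and let $V$ be a finitely generated right $\Q[Q\times P]$-module with an essential submodule $Z$. If $Z$ is admissible as a $\Lambda$-module, then so is $V$.
\end{lemma}
\begin{proof} We use induction on the nilpotency class of $Q_1$. Suppose that $Q_1=1$. Let $B$ be an abelian normal subgroup of finite index in $Q$, and let $\fp$ be the annihilator of $Z$ in $\Q B$. By Lemma \ref{ar} the submodule $V\fp^m$ meets $Z$ trivially for some $m$, so $V\fp^m=0$. For $g\in Q$ choose $n\geq1$ with $g^n\in B$ and a monic $f\in\Z[t]$ with $f(g^n)\in\fp$. Then $f(g^n)^m$ annihilates $V$, as required.

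Now let $Q_1\neq1$. Let $B$ be the centre of $Q_1$ and $\fp$ the augmentation ideal of $\Q B$. A power of $\fp$ annihilates $Z$, so Lemma \ref{ar} again gives $V\fp^m=0$ for some $m$. Put $V_j=\{v\in V\mid v\fp^j=0\}$. Then $V_1$ is a finitely generated module over $\Q[(Q/B)\times P]$ in which $Z\cap V_1$ is essential. By induction $V_1$ is admissible.

For $j\geq1$, assigning to $v$ the map $b\mapsto v(b-1)$ embeds $V_{j+1}/V_j$ in $\Hom(B,V_j/V_{j-1})$. This embedding is $Q$-equivariant for the action $(\varphi g)(b)=\varphi(gbg^{-1})g$. If a module $M$ is admissible, then so is $\Hom(B,M)$. Indeed, (a) holds because $Q_1$ centralizes $B$. Condition (b) holds because $B$ is finitely generated, so that $g$ acts as a product of two commuting operators which are integral over $\Z$. Thus all $V_{j+1}/V_j$ are admissible, and so is $V=V_m$.
\end{proof}

Fix $c\geq1$. Unadorned tensor products are taken over $\Q$. Let $\Lambda_c=\Lambda^{\otimes c}$. This is the group algebra of the direct product of $c$ copies of $Q$, so it is Noetherian. For an ideal $\fa$ of $\Lambda$ write $\fa^{[c]}$ for the ideal $\fa\otimes\dots\otimes\fa$ of $\Lambda_c$.

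\begin{lemma}\label{product} Let $U$ be a submodule of a finitely generated right $\Lambda_c$-module $Y$. For every admissible ideal $\fa$ there is an admissible ideal $\fb\leq\fa$ such that $U\cap Y\fb^{[c]}\leq U\fa^{[c]}$.
\end{lemma}
\begin{proof} Let $\fa_{(i)}$ be the ideal of $\Lambda_c$ generated by the copy of $\fa$ in the $i$th tensor factor. Put $U_0=U$ and $U_i=U_{i-1}\fa_{(i)}$, so that $U_c=U\fa^{[c]}$. Given $i$, choose a submodule $M$ of $Y$ maximal subject to $M\cap U_{i-1}=U_i$. Then $(U_{i-1}+M)/M$ is essential in $Y/M$ and is annihilated by $\fa_{(i)}$. Lemma \ref{essential} provides an admissible ideal $\fb_i$ with $Y(\fb_i)_{(i)}\leq M$. Hence $U_{i-1}\cap Y(\fb_i)_{(i)}\leq U_i$. The ideal $\fb=\fa\cap\fb_1\cap\dots\cap\fb_c$ has the required property.
\end{proof}

Write $Q=F/R$, where $F$ is free on $x_1,\dots,x_k$. Let $C$ be the free left $\Lambda$-module on $e_1,\dots,e_k$. Define $d:F\to C$ and $\partial:C\to\Lambda$ as in Section 2, and put $\Sigma=\ker\partial$. Thus $\Sigma$ is spanned over $\Q$ by $d(R)$.

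Regard $\partial:C\to\Lambda$ as a complex in degrees $1$ and $0$, and let $\K$ be its $c$th tensor power. This is a complex of finitely generated free left $\Lambda_c$-modules in degrees $0,\dots,c$. Its term of degree $c$ is $C^{\otimes c}$, and its cycles of degree $c$ form the subspace $\Sigma^{\otimes c}$. For a right $\Lambda_c$-module $U$ put $\K(U)=U\otimes_{\Lambda_c}\K$. The functor $\K(-)$ is exact, so we may regard $\K(U')$ as a subcomplex of $\K(U)$ whenever $U'\leq U$.

\begin{lemma}\label{cycles} Let $Y\to U$ be an epimorphism of finitely generated right $\Lambda_c$-modules, where $Y$ is free. Let $\fa$ be admissible and $0\leq j\leq c$. There is an admissible ideal $\fb\leq\fa$ such that

(i) every $j$-cycle of $\K(U\fb^{[c]})$ is the image of a $j$-cycle of $\K(Y\fa^{[c]})$;

(ii) if $j<c$, every $j$-cycle of $\K(U\fb^{[c]})$ is a boundary in $\K(U\fa^{[c]})$.
\end{lemma}
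\begin{proof} The complex $\K(\fa^{[c]})$ is the $c$th tensor power of $\fa\otimes_\Lambda C\to\fa$, whose homology in degree $0$ is $\fa/\fa I$. The inclusion $\fa I\leq\fa$ induces the zero map on this homology. For $j<c$, every summand in the K\"unneth formula for $H_j$ has a factor of degree $0$. Hence every $j$-cycle of $\K(Y(\fa I)^{[c]})$ is a boundary in $\K(Y\fa^{[c]})$. It follows that (i) for the ideal $\fa I$ implies both (i) and (ii) for $\fa$, with the same $j$.

We prove (i), for all $U$ and $\fa$, by induction on $j$. The case $j=0$ is clear. Let $j\geq1$, and let $U'$ be the kernel of $Y\to U$, a finitely generated module. By induction (ii) holds in degree $j-1$. So there is an admissible $\fa'$ such that all $(j-1)$-cycles of $\K(U'\fa'^{[c]})$ are boundaries in $\K(U'\fa^{[c]})$. By Lemma \ref{product} we can choose an admissible $\fb\leq\fa$ with $U'\cap Y\fb^{[c]}\leq U'\fa'^{[c]}$.

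Lift a given $j$-cycle of $\K(U\fb^{[c]})$ to a chain $z$ of $\K(Y\fb^{[c]})$. The boundary of $z$ is a cycle of $\K(U'\cap Y\fb^{[c]})$. It is therefore the boundary of some chain $z'$ of $\K(U'\fa^{[c]})$, and $z-z'$ is the required cycle.
\end{proof}

\begin{lemma}\label{deep} Let $D$ be a submodule of a finitely generated free right $\Lambda_c$-module $Y$. There is an admissible ideal $\fb$ such that every $c$-cycle of $\K(D\cap Y\fb^{[c]})$ is a sum of elements $u\otimes y$ with $u\in D$ and $y\in\Sigma^{\otimes c}$.
\end{lemma}
\begin{proof} Choose a finitely generated free module $Y'$ mapping onto $D$. By Lemma \ref{cycles}(i), with $\fa=\Lambda$, there is an admissible $\fb'$ such that each $c$-cycle of $\K(D\fb'^{[c]})$ comes from a $c$-cycle of $\K(Y')$. The latter cycles form $Y'\otimes_{\Lambda_c}\Sigma^{\otimes c}$. It remains to choose $\fb$ with $D\cap Y\fb^{[c]}\leq D\fb'^{[c]}$, which is possible by Lemma \ref{product}.
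\end{proof}

We now come to the step that lowers the nilpotency class.

\begin{lemma}\label{step} Let $G$ be a reduced group with $G_w$ finite, and let $N$ be a nilpotent normal subgroup of class $c\geq1$ such that $Q=G/N$ is polycyclic-by-finite. Let $\pi:F\to G$ be an epimorphism, where $F$ is free of finite rank. Then $F$ has a normal subgroup $R_0$ such that $F/R_0$ is polycyclic-by-finite and $w(F)\cap\gamma_c(R_0)\leq\ker\pi$.
\end{lemma}
\begin{proof} Put $R=\pi^{-1}(N)$ and use the notation introduced above. Since $R$ is free, the Magnus--Witt theorem \cite[Chapter 5]{mks} identifies $\gamma_c(R)/\gamma_{c+1}(R)$ with the group of Lie elements in the $c$th tensor power of $R/R'$. Thus there is a homomorphism
$$\iota:\gamma_c(R)\to\Sigma^{\otimes c}$$
with kernel $\gamma_{c+1}(R)$, which takes $[r_1,\dots,r_c]$ to the Lie product of $d(r_1),\dots,d(r_c)$. Let $V$ be the $\Q$-span of $\iota(w(F)\cap\gamma_c(R))$.

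By Lemma \ref{reduce} the group $w(G)$ is torsion-free abelian. As $\gamma_{c+1}(R)\leq\ker\pi$, the map $\pi$ induces a linear map $V\to w(G)\otimes_\Z\Q$. Denote its kernel by $V_0$. An element $g$ of $w(F)\cap\gamma_c(R)$ lies in $\ker\pi$ precisely when $\iota(g)\in V_0$.

Given $r_1,\dots,r_k\in R$, let $\theta$ be the endomorphism of $F$ with $\theta(x_j)=r_jx_j$, and let $\mu\in\Hom_\Lambda(C,\Sigma)$ be defined by $\mu(e_j)=d(r_j)$. Since $\theta$ induces the identity on $Q$, we have $d\theta=(1+\mu)d$. Consequently $\iota\theta=(1+\mu)^{\otimes c}\iota$ on $\gamma_c(R)$. The subgroup $w(F)\cap\gamma_c(R)$ is $\theta$-invariant, and $\pi\theta$ agrees with $\pi$ on it by Lemma \ref{marginal}. Replacing each $r_j$ by $r_j^n$, we get
$$(1+n\mu)^{\otimes c}v-v\in V_0\qquad\text{for all } v\in V,\ n\in\Z.$$
The left-hand side is a polynomial in $n$, so its coefficient $\mu^{\otimes c}v$ belongs to $V_0$. The maps $\mu$ obtained in this way form an additive group that spans $\Hom_\Lambda(C,\Sigma)$ over $\Q$. Polarization therefore gives
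\begin{equation}\label{polar}
\sum_{\sigma\in S_c}\sigma^{-1}(\mu_1\otimes\dots\otimes\mu_c)\,\sigma v\in V_0
\end{equation}
for all $v\in V$ and $\mu_1,\dots,\mu_c\in\Hom_\Lambda(C,\Sigma)$. Here the symmetric group $S_c$ acts on $C^{\otimes c}$ by permuting the factors.

Let $Y$ be the free right $\Lambda_c$-module with basis indexed by $S_c$. Then $Y\otimes_{\Lambda_c}C^{\otimes c}$ consists of the families $(z_\sigma)_{\sigma\in S_c}$ with $z_\sigma\in C^{\otimes c}$. Define $\Q$-linear maps
$$\eta(v)=(\sigma v)_{\sigma\in S_c},\qquad p\big((z_\sigma)_{\sigma\in S_c}\big)=\sum_\sigma\sigma^{-1}z_\sigma ,$$
so that $p\eta(v)=c!\,v$ for $v\in C^{\otimes c}$. For $\mathbf j=(j_1,\dots,j_c)$ put $e_{\mathbf j}=e_{j_1}\otimes\dots\otimes e_{j_c}$, and write
$$\eta(v)=\sum_{\mathbf j}u_{\mathbf j}(v)\otimes e_{\mathbf j},\qquad u_{\mathbf j}(v)\in Y.$$
Let $D$ be the submodule of $Y$ generated by all $u_{\mathbf j}(v)$ with $v\in V$. We claim that
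\begin{equation}\label{kill}
p(u\otimes y)\in V_0\qquad\text{for all } u\in D,\ y\in\Sigma^{\otimes c}.
\end{equation}
Since $\Sigma^{\otimes c}$ is a left $\Lambda_c$-module, we may assume that $u=u_{\mathbf j}(v)$ with $v\in V$, and that $y=y_1\otimes\dots\otimes y_c$ with $y_i\in\Sigma$. Let $\mu_i$ take $e_{j_i}$ to $y_i$ and the other basis elements to $0$. The $\sigma$-component of $u\otimes y$ is then $(\mu_1\otimes\dots\otimes\mu_c)\sigma v$. So $p(u\otimes y)$ is the sum in \eqref{polar}, and the claim follows.

Choose $\fb$ as in Lemma \ref{deep}, and put
$$R_0=\{r\in R\mid d(r)\in\fb C\}.$$
This is a normal subgroup of $F$. By Lemma \ref{lattice} the abelian group $R/R_0$ is finitely generated, so $F/R_0$ is polycyclic-by-finite.

Let $g\in w(F)\cap\gamma_c(R_0)$ and $v=\iota(g)$. Then $v\in V$, and every $\sigma v$ belongs to $(\Sigma\cap\fb C)^{\otimes c}$. Hence $\eta(v)$ is a $c$-cycle of $\K(Y)$, and all its coefficients $u_{\mathbf j}(v)$ lie in $D\cap Y\fb^{[c]}$. Lemma \ref{deep} and \eqref{kill} show that $c!\,v=p\eta(v)\in V_0$. Therefore $\pi(g)=1$.
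\end{proof}

The theorem now follows quickly. We repeat its statement.

\medskip
{\sc Theorem \ref{main}.} {\it Every word is concise in the class of nilpotent-by-polycyclic groups.}

\begin{proof} Let $G_w$ be finite, and let $N$ be a nilpotent normal subgroup of class $c$ such that $G/N$ is polycyclic-by-finite. We argue by induction on $c$, and may assume that $G$ is reduced. If $c=0$, then all quotients of $G$ are residually finite, and $w(G)$ is finite by Turner-Smith's theorem \cite{ts}.

Let $c\geq1$. Take $F$ and $R_0$ as in Lemma \ref{step}, and apply Lemma \ref{replace} with $J=\gamma_c(R_0)$. We obtain a group $G^*$ such that $G^*_w$ is finite and $w(G^*)\cong w(G)$. The image of $R_0$ in $G^*$ is nilpotent of class at most $c-1$, with polycyclic-by-finite quotient. By induction $w(G^*)$ is finite.
\end{proof}

\section{Proof of Theorem \ref{layers}}

Let $\hat N$ be a divisible torsion-free nilpotent normal subgroup of a group $H$. The upper central factors of $\hat N$ are rational vector spaces, on which finite groups have trivial cohomology in degrees $1$ and $2$. Induction on the class gives the following two standard facts. Every homomorphism from a finite group to $H/\hat N$ lifts to $H$. Any two such lifts are conjugate by an element of $\hat N$.

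\begin{lemma}\label{torsion} Let $G$ be a reduced group with $G_w$ finite. Let $N\leq L$ be normal subgroups such that $N$ is nilpotent of class $c$ and $L/N$ is locally finite. Let $\pi:F\to G$ be an epimorphism, where $F$ is free on $x_1,\dots,x_k$, and put $S=\pi^{-1}(L)$. Then $w(F)\cap\gamma_{c+1}(S)\leq\ker\pi$.
\end{lemma}
\begin{proof} Let $\hat N$ be the Mal'cev completion of $N$. The action of $G$ on $N$ extends uniquely to $\hat N$. Let $H$ be the quotient of $\hat N\rtimes G$ by the normal subgroup $\{(y^{-1},y)\mid y\in N\}$. Then $H=\hat NG$ and $\hat N\cap G=N$. We write $\bar f$ for the image of $f\in F$ in $H/\hat N=G/N$.

Take $g\in w(F)\cap\gamma_{c+1}(S)$. There are $f_1,\dots,f_r\in S$ such that $g\in\gamma_{c+1}(\langle f_1,\dots,f_r\rangle)$. Let $m$ bound the lengths of the $f_i$, and put $T_0=\langle\bar f_1,\dots,\bar f_r\rangle$. Let $T_1$ be generated by the conjugates of $T_0$ under all words of length at most $m$. Both groups are finite, because they are finitely generated subgroups of $L/N$. Choose a lift $\tau:T_1\to H$ of the inclusion of $T_1$ in $H/\hat N$.

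For each $j$ consider the subgroup $D_j=\{t\in T_1\mid t^{\bar x_j}\in T_1\}$. The maps $t\mapsto\tau(t)^{\pi(x_j)}$ and $t\mapsto\tau(t^{\bar x_j})$ are lifts of the same homomorphism $D_j\to H/\hat N$. So there is $h_j\in\pi(x_j)\hat N$ such that
$$\tau(t)^{h_j}=\tau(t^{\bar x_j})\qquad\text{for all } t\in D_j.$$
Define $\pi':F\to H$ by $\pi'(x_j)=h_j$. By Lemma \ref{marginal} we have $\pi'(g)=\pi(g)$.

Let $t\in T_0$. The conjugates of $t$ by the initial segments of $f_i$ all lie in $T_1$. Applying the displayed equality one letter at a time, we find that
$$\tau(t)^{\pi'(f_i)}=\tau(t^{\bar f_i})=\tau(t)^{\tau(\bar f_i)}.$$
Thus the element $\pi'(f_i)\tau(\bar f_i)^{-1}$ of $\hat N$ centralizes $\tau(T_0)$. It follows that all $\pi'(f_i)$ belong to $C_{\hat N}(\tau(T_0))\times\tau(T_0)$. The first factor has class at most $c$, so $\pi'(g)$ lies in the finite group $\tau(T_0)$. Since $w(G)$ is torsion-free, $\pi(g)=1$.
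\end{proof}

\begin{proof}[Proof of Theorem \ref{layers}] The class $\mathcal X$ is closed under quotients, so it is enough to consider a reduced group $G\in\mathcal X$ with $G_w$ finite. Then $T=1$. In the notation of Lemma \ref{torsion}, the group $F/\gamma_{c+1}(S)$ is nilpotent-by-polycyclic, since $F/S\cong G/L$. By Lemmas \ref{torsion} and \ref{replace} it has a quotient $G^*$ such that $G^*_w$ is finite and $w(G^*)\cong w(G)$. Theorem \ref{main} shows that $w(G^*)$ is finite.
\end{proof}

\section{Proof of Theorem \ref{three}}

Let $E$ be the free group on the variables $x_1,\dots,x_s$ of $w$. We will show that the relevant groups belong to the class $\mathcal X$ of Theorem \ref{layers}.

\begin{lemma}\label{structure} Suppose that $w\notin E'''$. Let $G$ be a reduced group such that $G''$ is nilpotent and $G_w$ is finite. Then $G\in\mathcal X$.
\end{lemma}
\begin{proof} Put $\Gamma=G/G''$, $B=G'/G''$ and $A=G/G'$. By the theorem of Magnus, some Fox derivative $P=\partial w/\partial x_i$ is nonzero in $\Z[E/E'']$. Write
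$$P=n_1f_1+\dots+n_\ell f_\ell,$$
where the $n_t$ are nonzero integers and the $f_t$ are distinct elements of $E/E''$. By the same theorem, for each $t\geq2$ there is an index $j(t)$ such that
$$\delta_t=\frac{\partial f_1}{\partial x_{j(t)}}-\frac{\partial f_t}{\partial x_{j(t)}}$$
is nonzero in the domain $\Z[E/E']$. Put $\delta=\delta_2\cdots\delta_\ell$, a nonzero Laurent polynomial in $s$ variables. For $a\in\Gamma^s$ let $\delta(a)\in\Z A$ be its value at the image of $a$. Let $B_a$ be the image of the $\Z A$-module $B$ under $\delta(a)$.

Let $M$ be a factor of the upper central series of $G''$. It is a torsion-free abelian normal subgroup of a quotient of $G$, and it is a left $\Z\Gamma$-module. Let $\mathfrak J$ be its annihilator in $\Z\Gamma$. By \eqref{fox}, for every $a\in\Gamma^s$ the subgroup $P(a)M$ consists of quotients of two $w$-values. So it is finite, and hence trivial. Thus $P(a)\in\mathfrak J$ for all $a$.

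Fix $a$. For $b\in B^s$, formula \eqref{fox} gives $f_t(ba)=\chi_t(b)f_t(a)$, where $\chi_t:B^s\to B$ is the homomorphism defined by the Fox derivatives of $f_t$ at $a$. Therefore
$$\sum_{t=1}^\ell n_t\chi_t(b)f_t(a)\in\mathfrak J\qquad\text{for all } b\in B^s.$$
We eliminate terms as in Dedekind's proof of the independence of characters. Choose $b_\ell\in B^s$, replace $b$ by $bb_\ell$, and subtract the original sum multiplied on the left by $\chi_\ell(b_\ell)$. The last term disappears, and the $t$th term is multiplied by $\chi_t(b_\ell)-\chi_\ell(b_\ell)$. After $\ell-1$ such steps we take $b=1$ and obtain
$$n_1\prod_{t=2}^\ell\big(\chi_1(b_t)-\chi_t(b_t)\big)\,f_1(a)\in\mathfrak J\qquad\text{for all } b_2,\dots,b_\ell\in B^s.$$
The factor $n_1$ can be cancelled because $M$ is torsion-free, and group elements can be cancelled because they are units. As $b_t$ runs over the tuples supported in position $j(t)$, the element $\chi_1(b_t)\chi_t(b_t)^{-1}$ runs over the image of $B$ under $\delta_t(a)$. This image contains $B_a$. Hence $\mathfrak J$ contains the $(\ell-1)$th power of the augmentation ideal of $\Z B_a$.

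Let $\mathfrak d$ be the ideal of $\Z A$ generated by all $\delta(a)$. As $\Z A$ is Noetherian, finitely many of them suffice. So the submodule $B_0=\mathfrak dB$ is a product of finitely many subgroups $B_a$. Since $\Z B$ is commutative, $\mathfrak J$ contains a power of the augmentation ideal of $\Z B_0$. Let $N$ be the preimage of $B_0$ in $G$. It is a normal subgroup which acts nilpotently on every $M$, and $N/G''$ is abelian. Therefore $N$ is nilpotent.

Let $L/N$ be the torsion subgroup of the abelian group $G'/N$. It remains to show that $G'/L$ is finitely generated, for then $G/L$ is polycyclic. The group $G'/L$ is torsion-free, and it is a finitely generated $\Z A$-module annihilated by $\mathfrak d$. Choose integers $m_1,\dots,m_s$ such that the Laurent polynomial $q(t)=\delta(t^{m_1},\dots,t^{m_s})$ is nonzero. Then $q(x)\in\mathfrak d$ for every $x\in A$. It follows that $(G'/L)\otimes_\Z\Q$ is finite-dimensional. If $\zeta$ is an eigenvalue of some $x\in A$ on this space, then all powers of $\zeta$ are roots of $q$, so $\zeta$ is a root of unity. Thus every element of $A$ acts as an operator that is integral over $\Z$. Since $A$ is finitely generated, so is the abelian group $G'/L$.
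\end{proof}

We restate the theorem before proving it.

\medskip
{\sc Theorem \ref{three}.} {\it Every word is concise in the class of soluble groups of derived length at most three. More generally, a word lying outside the third derived subgroup of the free group is concise in the class of nilpotent-by-metabelian groups.}

\begin{proof} For the second assertion it is enough to consider reduced groups, and then Lemma \ref{structure} and Theorem \ref{layers} apply. The first assertion follows, because a word in $E'''$ is a law in every group of derived length at most three.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}] We use the ultraproduct argument from \cite{femo}. Suppose that the statement fails. Then one of the two varieties contains groups $G_i$ with $|(G_i)_w|\leq m$ and $|w(G_i)|\geq i$ for $i=1,2,\dots$. A non-principal ultraproduct $G$ of these groups lies in the same variety and satisfies $|G_w|\leq m$. By Theorem \ref{layers} or Theorem \ref{three}, the subgroup $w(G)$ is finite.

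Hence, for some $n$, every product of $n+1$ elements of $G_w\cup G_w^{-1}$ is a product of $n$ such elements. This is a first-order property, so it holds in infinitely many $G_i$. For these groups $|w(G_i)|\leq(2m)^n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{words}] By hypothesis the law $w\equiv1$ implies a law $u\equiv1$, where $u$ is a multilinear commutator word whose verbal subgroup in any group $G$ is either $G'''$ or $\gamma_c(\gamma_c(G))$ for a fixed $c$. In a free group, $u$ is then a product of finitely many $w$-values and their inverses. So if $G_w$ is finite, then $G_u$ is finite, and $u(G)$ is finite by Wilson's theorem \cite{wilson}. By Theorem \ref{layers} or Theorem \ref{three} the image of $w(G)$ in $G/u(G)$ is finite. Therefore $w(G)$ is finite.
\end{proof}

\end{document}
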